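\documentclass{amsart}
\usepackage{a4wide,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Alg}{\mathbf{Alg}}
\DeclareMathOperator{\Lat}{\mathbf{Lat}}
\DeclareMathOperator{\Des}{\mathsf{Des}}
\DeclareMathOperator{\Chi}{\mathsf{Chi}}
\DeclareMathOperator{\pa}{\mathsf{par}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\koo}{\mathsf{root}}
\newcommand{\lambdab}{{\boldsymbol\lambda}}
\newcommand{\slam}{S_{\lambdab}}
\newcommand{\tcal}{\mathscr T}
\newcommand{\hh}{\mathcal H}
\newcommand{\ww}{\mathscr W}
\newcommand{\bsb}{\mathbf B}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\is}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\mathrm{tr}}
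\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Distance estimates for weighted shifts on directed trees]{Weighted shifts on directed trees. Distance estimates, similarity to contractions and hyperreflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Arveson-type distance estimate for every bounded weighted shift $S$ on a directed tree whose spectral radius $r$ is positive. On any $n$ consecutive generations of the tree the distance constant is at most a fixed multiple of a fixed power of $\max_{k\le n}\|S^k\|/r^k$, and the first power is needed. In particular, $S$ is hyperreflexive if $S/r$ is power bounded, and no unbounded rate of growth suffices for this. The proof rests on the fact, also established here, that every power bounded weighted shift on a directed tree is similar to a contraction. On a leafless tree with a branching vertex, reflexivity holds for all bounded shifts with positive weights.
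\end{abstract}
\maketitle

\section{Introduction}
This paper concerns invariant subspaces of weighted shifts on directed trees, a class of operators introduced in \cite{jjs}. Sarason \cite{sa} showed that the unilateral shift is reflexive, and Shields \cite[Proposition 37]{shi} extended this to injective unilateral weighted shifts whose adjoints have a non-zero eigenvalue. Budzy\'nski, Dymek, P{\l}aneta and Ptak \cite{bdpp} carried the result over to rooted leafless trees: a bounded shift $\slam$ with positive weights is reflexive if the radius $r_2^{\mathscr P}(\slam)$ is positive for every path $\mathscr P$ of the tree. Two further criteria, one of which extends that theorem, were found by Dymek, P{\l}aneta and Ptak \cite{dpp}.

These results are qualitative. The quantitative form of reflexivity, which goes back to Arveson \cite{arv}, asks for a bound on the distance from an operator $A$ to the algebra generated by $\slam$ in terms of
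\[
\alpha_{\slam}(A)=\sup\big\{\|(I-P_{\mathcal K})AP_{\mathcal K}\|\colon \mathcal K\in\Lat\slam\big\}.
\]
Such bounds were proved for the unilateral shift by Davidson \cite{dav}, for quasinormal operators by Kli\'s and Ptak \cite{kp}, and for algebras with strong factorization properties by Bercovici \cite{ber98}.

We obtain an estimate of this kind assuming only that the spectral radius $r(\slam)$ is positive, which is already the case if $r_2^{\mathscr P}(\slam)>0$ for a single path. The tree may have leaves and need not have a root. If $P$ is the projection onto any $n$ consecutive generations, then (see Theorem \ref{main})
\[
\inf_{p\in\C[z]}\big\|P\big(A-p(\slam)\big)P\big\|\le C\,\omega_n^{28}\,\alpha_{\slam}(A),
\qquad \omega_n=\max_{0\le k\le n}\frac{\|\slam^k\|}{r(\slam)^k},
\]
with an absolute constant $C$. The theorem of \cite{bdpp} is contained in the case $\alpha_{\slam}(A)=0$. The numbers $\omega_n$ always grow subexponentially, and when they are bounded $\slam$ is hyperreflexive (see Theorem \ref{hyper}). This threshold is exact. On every rooted leafless tree there are non-hyperreflexive shifts for which $\omega_n$ grows as slowly as we please, and for them the constant in the estimate is at least $\omega_n/16$ for infinitely many $n$ (see Proposition \ref{sharp}).

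The structure of the tree enters through a result of independent interest: power bounded weighted shifts on directed trees are similar to contractions (see Theorem \ref{similar}). This is elementary for classical weighted shifts (see \cite{shi}) and false for general operators (see \cite{fog}). It also determines when the multiplier algebra consists of all bounded analytic functions on the disc of radius $r(\slam)$ (see Corollary \ref{mult}). Whether this always happens was asked in \cite[Problem 4.9]{bdp}, and a counterexample was given in \cite{bdpp}. Finally, a short argument shows that on a leafless tree with a branching vertex mere reflexivity needs no spectral assumption (see Theorem \ref{branch}).

Several classical devices are used. Lemma \ref{inverse} relies on the good-$\lambda$ method of Burkholder and Gundy \cite{bg}. The successive corrections in Lemma \ref{caseone} follow the technique of S.~Brown \cite{bro}, as applied to distance formulas in \cite{ber98}. Lemma \ref{casetwo} contains a finite-section analogue of the theorem of \cite{dav}.

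\section{Preliminaries}
We write $\N_0=\N\cup\{0\}$. The unit circle $\T$ carries its normalized Lebesgue measure, and $L^2$, $H^2$ are the Lebesgue and Hardy spaces over it. The symbol $\chi_Y$ stands for the characteristic function of a set $Y$.

Let $\hh$ be a complex Hilbert space and $T\in\bsb(\hh)$. By $\ww(T)$ we mean the closure of $\{p(T)\colon p\in\C[z]\}$ in the weak operator topology (WOT). For $f,g\in\hh$ we set
\[
[f,g]=\big\{\is{T^jf}{g}\big\}_{j=0}^\infty.
\]
For $h,q\in L^2$ the same symbol refers to multiplication by $z$, so that $[h,q]=\{\int_\T z^jh\bar q\}_{j=0}^\infty$. Since $[f,g]=0$ means that $g$ is orthogonal to the invariant subspace generated by $f$, we have
\[
\alpha_T(A)=\sup\big\{|\is{Af}{g}|\colon [f,g]=0,\ \|f\|\le1,\ \|g\|\le 1\big\},\quad A\in\bsb(\hh).
\]
The operators with $\alpha_T(A)=0$ form the algebra $\Alg\Lat T$. The operator $T$ is {\em reflexive} if this algebra equals $\ww(T)$, and {\em hyperreflexive} if $\dist(A,\ww(T))\le C\alpha_T(A)$ for some $C$ and all $A$.

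We call $T$ {\em graded} if a decomposition $\hh=\bigoplus_{j\in\Z}\hh_j$ with $T\hh_j\subseteq\hh_{j+1}$ is given, and {\em positively graded} if moreover $\hh_j=\{0\}$ for $j<0$. For a finite interval $J\subseteq\Z$, let $P_J$ be the projection onto $\bigoplus_{j\in J}\hh_j$ and let
\[
d_{T,J}(A)=\inf_{p\in\C[z]}\big\|P_J\big(A-p(T)\big)P_J\big\|.
\]
The operators $P_Jp(T)P_J$ form a finite-dimensional space. For $w\in\T$ let $U_w$ be the unitary operator equal to $w^jI$ on $\hh_j$. Then $U_wTU_w^*=wT$. The operator $\Phi_k(A)=\int_\T w^{-k}U_wAU_w^*\,dw$ is the part of $A$ which maps every $\hh_j$ into $\hh_{j+k}$. By Fej\'er's theorem, the {\em Fej\'er means} $\sum_{|k|<N}(1-|k|/N)\Phi_k(A)$ have norms at most $\|A\|$ and converge strongly to $A$ (cf.\ \cite{shi,bdpp}).

Let $\tcal=(V,E)$ be a directed tree. We follow the terminology of \cite{jjs}: $\pa(v)$ is the parent of $v$, $\Chi(u)$ is the set of children of $u$, and $V^\circ$ is the set of vertices which have a parent. Further, $\Chi^{\langle k\rangle}(u)=\{v\colon\pa^k(v)=u\}$ and $\Des(u)=\bigcup_{k\ge0}\Chi^{\langle k\rangle}(u)$. If $v\in\Des(u)$, then $u$ is an {\em ancestor} of $v$. Two vertices are {\em incomparable} if neither is an ancestor of the other. Our standing assumption is
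\begin{align}\label{stand}\tag{$\dag$}
\begin{minipage}{70ex}
$\tcal=(V,E)$ is a countable directed tree, $\lambdab=\{\lambda_v\}_{v\in V^\circ}\subseteq(0,\infty)$, and $\sup_{u\in V}\sum_{v\in\Chi(u)}\lambda_v^2<\infty$.
\end{minipage}
\end{align}
The {\em weighted shift} $\slam\in\bsb(\ell^2(V))$ then acts on the standard basis by $\slam e_u=\sum_{v\in\Chi(u)}\lambda_ve_v$. Hence $\slam^ke_u=\sum_{v\in\Chi^{\langle k\rangle}(u)}\lambda_{u|v}e_v$, where $\lambda_{u|v}=\prod_{j=0}^{k-1}\lambda_{\pa^j(v)}$. Non-zero complex weights reduce to positive ones by \cite[Theorem 3.2.1]{jjs}.

Fix a vertex $o$, equal to $\koo$ if the tree has a root. There is a unique function $V\ni v\mapsto|v|\in\Z$ with $|o|=0$ and $|v|=|\pa(v)|+1$ for $v\in V^\circ$. Its level sets are the {\em generations}, and $\slam$ is graded by $\hh_j=\ell^2(\{v\colon|v|=j\})$. If $\mathscr P$ is an infinite path with consecutive vertices $v_0=\koo,v_1,v_2,\ldots$, then
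\[
r_2^{\mathscr P}(\slam):=\liminf_{k\to\infty}\lambda_{\koo|v_k}^{1/k}\le r(\slam).
\]
When $r(\slam)>0$, we put $\omega_n(\slam)=\max_{0\le k\le n}\|\slam^k\|/r(\slam)^k$.

The quantities $d_{T,J}$ determine the distance to $\ww(T)$.
\begin{lem}\label{global}
If $T$ is graded and $A\in\bsb(\hh)$, then $\dist(A,\ww(T))=\sup_Jd_{T,J}(A)$.
\end{lem}
\begin{proof}
Denote the supremum by $d$. Finite-dimensional spaces are WOT-closed, so $P_J\ww(T)P_J=\{P_Jp(T)P_J\colon p\in\C[z]\}$. This gives $d\le\dist(A,\ww(T))$.

For $J_N=\{-N,\ldots,N\}$ choose polynomials $p_N$ with $\|P_{J_N}(A-p_N(T))P_{J_N}\|\le d+1/N$. The bounded sequence $P_{J_N}p_N(T)P_{J_N}$ has a WOT cluster point $B$, and $\|A-B\|\le d$. Every $P_JBP_J$ is of the form $P_Jp(T)P_J$. Thus $\Phi_k(B)=0$ for $k<0$, and $P_J\Phi_k(B)P_J=c_{k,J}P_JT^kP_J$ for $k\ge0$. Once $P_JT^kP_J\neq0$, the scalar $c_{k,J}$ does not change as $J$ grows. Hence $\Phi_k(B)\in\C T^k$, and the Fej\'er means show that $B\in\ww(T)$.
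\end{proof}

\section{Similarity to contractions}
In this section we renorm the generations so that a power bounded weighted shift becomes a contraction. Assume that \eqref{stand} holds and $\|\slam^k\|\le M$ for all $k\in\N_0$, and put $K=M^2\ge1$. Let $\mu\colon V\to(0,\infty)$ be determined by $\mu(o)=1$ and $\mu(v)=\lambda_v^2\mu(\pa(v))$. Then
\begin{align}\label{mass}
\sum_{v\in\Chi^{\langle k\rangle}(u)}\mu(v)=\mu(u)\|\slam^ke_u\|^2\le K\mu(u),\quad u\in V,\ k\in\N_0.
\end{align}

Equip $V\times(0,\infty)$ with the product $\nu$ of the counting and Lebesgue measures, and set $t(x)=|v|$ for $x=(v,s)$. Fix $N\in\N$. Until Theorem \ref{similar} we consider only vertices $u$ with $-N\le|u|\le N$. By downward induction on $|u|$ we define sets $X_u,Y_u,D_u$ with $\nu(X_u)=\mu(u)$. Let $Y_u=\varnothing$ if $|u|=N$, and let $Y_u=\bigcup_{v\in\Chi(u)}X_v$ otherwise.
\begin{itemize}
\item If $\nu(Y_u)\le\mu(u)$, put $X_u=Y_u\cup\big(\{u\}\times(0,\mu(u)-\nu(Y_u))\big)$ and $D_u=\varnothing$.
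\item If $\nu(Y_u)>\mu(u)$, split $Y_u$ into measurable sets $X_u$ and $D_u$ so that $\nu(X_u)=\mu(u)$ and
\begin{align}\label{order}
t(x)\ge t(y),\quad x\in X_u,\ y\in D_u.
\end{align}
\end{itemize}
The splitting exists because $\nu$ has no atoms and $t$ takes finitely many values on $Y_u$. For a point $x=(v,s)$, the vertices $u$ with $x\in X_u$, if there are any, form a segment $v,\pa(v),\ldots,\pa^l(v)$, and $x\in D_u$ exactly when $u=\pa^{l+1}(v)$. In particular, the sets $D_u$ are pairwise disjoint, and so are the sets $X_u$ within one generation.

Now fix $n\in\{-N,\ldots,N\}$ and put
\[
\Omega_n=\bigcup_{|v|=n}X_v,\qquad F_u=D_u\cap\Omega_n,\qquad Q_u=\bigcup_{v\in\Des(u),\,|v|=n}X_v.
\]
We have $Q_v\subseteq Q_u$ if $v\in\Des(u)$, and $Q_u\cap Q_v=\varnothing$ if $u,v$ are incomparable. Call $u$ {\em active} (for $n$) if $F_u\ne\varnothing$. In that case $|u|<n$ and, by \eqref{order}, $t\ge n$ on $X_u$, whence $X_u\subseteq Q_u$. Together with \eqref{mass} and the description by segments, this gives for every active $u$
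\begin{gather}
Q_u=X_u\sqcup\bigsqcup_{v\in\Des(u)}F_v,\qquad \nu(Q_u)\le K\nu(X_u),\label{part}\\
X_u\cap Q_v\subseteq X_v\quad\text{for every active }v\in\Des(u).\label{nest}
\end{gather}
For $\xi\in L^2(\Omega_n)$ define
\[
\Pi_n\xi=\sum_{u\text{ active}}\Big(\frac1{\nu(X_u)}\int_{X_u}\xi\,d\nu\Big)\chi_{F_u}.
\]

\begin{lem}\label{inverse}
The operator $I-\Pi_n$ is bounded and invertible on $L^2(\Omega_n)$, with $\|I-\Pi_n\|\le3K$ and $\|(I-\Pi_n)^{-1}\|\le65K^{5/2}$.
\end{lem}
\begin{proof}
All vertices in this proof are active, and we write $\Pi=\Pi_n$. Let $\xi^*(x)$ be the supremum of the averages of $|\xi|$ over the sets $Q_u$ containing $x$ (zero if there are none). Doob's maximal inequality gives $\|\xi^*\|\le2\|\xi\|$. By \eqref{part}, $|\Pi\xi|\le K\xi^*$, which proves the first estimate.

If $X_u$ meets $F_v$, then $v$ is a proper ancestor of $u$. Only finitely many generations are involved, so $\Pi$ is nilpotent. Thus $(I-\Pi^*)^{-1}=\sum_j\Pi^{*j}$ exists and preserves positivity, and it suffices to estimate $\rho=(I-\Pi^*)^{-1}\eta$ for $\eta\ge0$. We have
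\[
\rho=\eta+\sum_uc_u\chi_{X_u},\qquad c_u=\frac1{\nu(X_u)}\int_{F_u}\rho\,d\nu\ge0.
\]
Put $g=\sum_uc_u\chi_{Q_u}$ and $g_u=\sum_{v\in\Des(u)}c_v\chi_{Q_v}$. Then $\rho\le\eta+g$. Also $g\in L^2(\Omega_n)$, since by \eqref{part} each generation contributes to $g$ a function of norm at most $K^{1/2}\|\rho\|$.

Fix $u$ and let $\rho_u=\eta+\sum_{v\in\Des(u)}c_v\chi_{X_v}$. By \eqref{nest}, $\rho_u=\rho$ on $Q_u\setminus X_u$ and $\rho_u=\eta+g_u$ on $X_u$. By \eqref{part},
\[
\int_{Q_u}\rho_u\,d\nu=\int_{Q_u}\eta\,d\nu+\sum_{v\in\Des(u)}\int_{F_v}\rho\,d\nu
=\int_{Q_u}\eta\,d\nu+\int_{Q_u\setminus X_u}\rho_u\,d\nu.
\]
All these integrals are finite, so
\begin{align}\label{conserve}
\int_{X_u}g_u\,d\nu\le\int_{Q_u}\eta\,d\nu.
\end{align}

Let $s>0$ and $\delta=1/(8K)$. Consider the vertices $u$ for which the sum of $c_v$ over the proper ancestors $v$ of $u$ is at most $s$, but exceeds $s$ once $c_u$ is added. The corresponding sets $Q_u$ partition $\{g>s\}$, and $g\le s+g_u$ on $Q_u$. If the average of $\eta$ over $Q_u$ exceeds $\delta s/(2K)$, then $Q_u\subseteq\{16K^2\eta^*>s\}$. Otherwise \eqref{conserve} and Chebyshev's inequality give
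\[
\nu\big(X_u\cap\{g_u>\delta s\}\big)\le\frac{\nu(Q_u)}{2K}.
\]
Then, by \eqref{part}, $g\le(1+\delta)s$ on a subset of $Q_u$ of measure at least $\nu(Q_u)/(2K)$. Summing over $u$ we get
\[
\nu\{g>(1+\delta)s\}\le\Big(1-\frac1{2K}\Big)\nu\{g>s\}+\nu\{16K^2\eta^*>s\}.
\]
Multiply by $2s$ and integrate over $(0,\infty)$. As $(1+\delta)^{-2}\ge1-1/(4K)$, we obtain $\|g\|^2/(4K)\le1024K^4\|\eta\|^2$. Hence $\|\rho\|\le(1+64K^{5/2})\|\eta\|$.
\end{proof}

Let $\iota_n\colon\hh_n\to L^2(\Omega_n)$ be the isometry given by $\iota_nf=f(v)/\sqrt{\mu(v)}$ on $X_v$, and let $L_n=(I-\Pi_n)\iota_n$.

\begin{lem}\label{decrease}
If $-N\le n<N$ and $f\in\hh_n$, then $\|L_{n+1}\slam f\|\le\|L_nf\|$.
\end{lem}
\begin{proof}
We may assume that $\hh_n\ne\{0\}$. Then $\Omega_{n+1}=\bigcup_{|u|=n}Y_u$, and $\iota_{n+1}\slam f$ equals $f(u)/\sqrt{\mu(u)}$ on $Y_u$. In particular $\iota_{n+1}\slam f=\iota_nf$ on $\Omega_n\cap\Omega_{n+1}$.

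Let $x\in\Omega_{n+1}$. If $x\notin\Omega_n$, then $x\in D_u$ with $|u|=n$. The function $\iota_{n+1}\slam f$ is constant on $Y_u=X_u\cup D_u$, so $(L_{n+1}\slam f)(x)=0$. If $x\in\Omega_n$, then either $x$ lies in no $D_u$, or $x\in D_u$ with $u$ active for both $n$ and $n+1$, in which case $X_u\subseteq\Omega_n\cap\Omega_{n+1}$. Either way $(L_{n+1}\slam f)(x)=(L_nf)(x)$.
\end{proof}

\begin{thm}\label{similar}
Suppose $\slam$ is a weighted shift with positive weights on a countable directed tree and $\|\slam^k\|\le M$ for all $k\in\N_0$. Then there is an invertible operator $G=\bigoplus_jG_j$, $G_j\in\bsb(\hh_j)$, such that
\[
\|G\slam G^{-1}\|\le1\quad\text{and}\quad\|G\|\,\|G^{-1}\|\le200M^7.
\]
\end{thm}
\begin{proof}
By Lemma \ref{inverse}, $(65M^5)^{-2}I\le L_n^*L_n\le(3M^2)^2I$ whenever $N\ge|n|$. Let $B_n$ be the WOT limit of $L_n^*L_n$ as $N\to\infty$ along a fixed free ultrafilter, and let $B=\bigoplus_nB_n$. Then $B$ obeys the same bounds, and $\slam^*B\slam\le B$ by Lemma \ref{decrease}. Take $G=B^{1/2}$.
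\end{proof}

\begin{rem}
In contrast to the classical case, $G$ cannot always be diagonal. Attach a leaf $j'$ to each vertex $j$ of the ray $\N_0$ and let all weights be $1$. Then $\|\slam^k\|^2=2$ for $k\in\N$. The entries of a diagonal $G$ would satisfy $|G(j+1)|^2+|G(j')|^2\le|G(j)|^2$ for all $j$, which is impossible if $G$ is invertible.
\end{rem}

\section{Distance estimates}
In this section we prove a distance estimate for arbitrary graded operators, in terms of $\|T\|/r(T)$, and then combine it with Theorem \ref{similar}. Most of the work is done under the assumption
\begin{align}\label{star}\tag{$\star$}
\begin{minipage}{70ex}
$T\in\bsb(\hh)$ is positively graded, $r(T)>1$, $R=\|T\|$, $n\in\N$, $J=\{0,\ldots,n-1\}$, $A\in\bsb(\hh)$, and $\alpha=\alpha_T(A)$.
\end{minipage}
\end{align}
The preannihilator of $\{P_Jp(T)P_J\colon p\in\C[z]\}$ in the trace class of $P_J\hh$ has finite codimension, so finite rank operators are dense in it. By duality and the Schmidt decomposition, $d_{T,J}(A)$ is the supremum of $|\sum_i\is{Af_i}{g_i}|$ over all finite families such that
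\begin{align}\label{family}
f_i,g_i\in P_J\hh,\quad\|f_i\|=\|g_i\|=t_i>0,\quad\sum_it_i^2\le1,\quad\sum_i[f_i,g_i]=0.
\end{align}
We first represent the sequences $[f_i,g_i]$ by pairs of polynomials.

\begin{lem}\label{factor}
Assume that \eqref{star} holds. Let $f,g\in P_J\hh$, $f\neq0$, and let $\phi$ be a polynomial of degree less than $n$ with $\|\phi\|\le\|f\|$. Then there are polynomials $h,q$ of degree less than $n$ such that
\[
[h,q]=[f,g],\quad |h|\ge2|\phi|\text{ on }\T,\quad0<\|h\|\le3R^n\|f\|,\quad\|q\|\le\|g\|.
\]
\end{lem}
\begin{proof}
The operator $T_0=R^{-1}P_JT|_{P_J\hh}$ is a contraction with $T_0^n=0$. Let $D\in\bsb(P_J\hh)$ be equal to $R^jI$ on $\hh_j$. Then $P_Jp(T)f=Dp(T_0)D^{-1}f$ for $p\in\C[z]$. The spectral measure of a unitary dilation of $T_0$ at the vector $D^{-1}f$ has no Fourier coefficients outside $(-n,n)$. Its density is therefore a trigonometric polynomial $\varrho\ge0$ of degree less than $n$, with $\int_\T\varrho\le\|f\|^2$, and
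\[
|\is{p(T)f}{g}|\le R^n\|g\|\Big(\int_\T|p|^2\varrho\Big)^{1/2},\quad p\in\C[z].
\]
By the Fej\'er--Riesz theorem, $R^{2n}\varrho+4|\phi|^2+\|f\|^2=|h|^2$ on $\T$ for a polynomial $h$ of degree less than $n$ without zeros in the closed unit disc. Clearly $\|h\|\le3R^n\|f\|$. The functional $ph\mapsto\is{p(T)f}{g}$ is densely defined on $H^2$ and has norm at most $\|g\|$. Let $q\in H^2$ represent it. Then $q$ is orthogonal to $z^nh\,\C[z]$, hence to $z^nH^2$.
\end{proof}

The hypothesis on the spectral radius is used through backward orbits.

\begin{lem}\label{chains}
Assume that \eqref{star} holds. Then there are vectors $\eta_j\in\hh_j$, $j\in\N_0$, and for every $k\in\N$ a number $m_k\in\N_0$ and vectors $y_j^k\in\hh_j$, $0\le j\le m_k+k$, such that
\begin{enumerate}
\item[(i)] $T^*y_{j+1}^k=y_j^k$ and $\|y_j^k\|\le\|y_{m_k}^k\|=1$,
\item[(ii)] for every $j$, $y_j^k\to\eta_j$ weakly as $k\to\infty$.
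\end{enumerate}
In particular, $T^*\eta_{j+1}=\eta_j$ and $\|\eta_j\|\le1$.
\end{lem}
\begin{proof}
We have $\sup_j\|T^{*l}|_{\hh_j}\|=\|T^l\|\to\infty$. Given $k$, we can thus find $N\ge l$ and a unit vector $y\in\hh_N$ with $\|T^{*l}y\|>R^k$. Put $y_j=T^{*(N-j)}y$ for $0\le j\le N$, and let $m_k$ maximize $\|y_j\|$. Then $R^{N-m_k}\ge\|y_{m_k}\|>R^k$, so $N>m_k+k$. The vectors $y_j^k=y_j/\|y_{m_k}\|$ satisfy (i). Passing to a diagonal subsequence and relabelling gives (ii).
\end{proof}

We fix such vectors and treat two cases separately.

\begin{lem}\label{caseone}
Assume that \eqref{star} holds and $\eta_j=0$ for all $j$. Then $d_{T,J}(A)\le11R^{2n}\alpha$.
\end{lem}
\begin{proof}
Let $\mathcal E$ be the linear span of the spaces $\hh_j$. For polynomials $h,q$ and $k\ge\deg q$ put
\[
X_kh=h(T)y_{m_k}^k,\qquad Y_kq=\sum_l\hat q(l)y_{m_k+l}^k.
\]
These vectors lie in $\mathcal E$. By the grading and Lemma \ref{chains}(i),
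\begin{align}\label{model}
[X_kh,Y_kq]=[h,q],\qquad\|X_kh\|\le R^{\deg h}\|h\|,\qquad\|Y_kq\|\le\|q\|.
\end{align}
If $f\in\hh_i$, then $[f,Y_kz^l]$ has at most one non-zero term, which equals $\is{f}{y_i^k}$ and so tends to $0$. In particular $Y_kq$ and $X_kh=h(T)Y_k1$ tend weakly to $0$. If $g\in\hh_i$, then only the first $i+1$ terms of $[X_kh,g]$ can be non-zero. Hence
\begin{align}\label{vanish}
\lim_{k\to\infty}\|[f,Y_kq]\|_{\ell^1}=\lim_{k\to\infty}\|[X_kh,g]\|_{\ell^1}=0,\quad f,g\in\mathcal E.
\end{align}

Let $f,g\in\mathcal E$ and $\|[f,g]\|_{\ell^1}<\varepsilon^2$. Write the finitely supported sequence $[f,g]$ as $\{a_l\bar b_l\}_l$ with $|a_l|=|b_l|$, and put
\[
f'=f+\sum_la_lX_{k_l}1,\qquad g'=g-\sum_lb_lY_{k_l}z^l.
\]
Choose the indices $k_l$ one after another, each sufficiently large. By weak convergence, $\|f'-f\|<\varepsilon$ and $\|g'-g\|<\varepsilon$. In the expansion of $[f',g']$, the terms with equal indices cancel $[f,g]$ by \eqref{model}, and the others are arbitrarily small by \eqref{vanish}. So we may have $\|[f',g']\|_{\ell^1}<\varepsilon^2/4$. Iterating and passing to the limit, we find $f'',g''\in\hh$ within $2\varepsilon$ of $f,g$, respectively, with $[f'',g'']=0$. It follows that, for $f,g$ ranging over a bounded subset of $\mathcal E$,
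\begin{align}\label{approx}
|\is{Af}{g}|\le\alpha\|f\|\|g\|+o(1)\quad\text{as }\|[f,g]\|_{\ell^1}\to0.
\end{align}

Now take a family as in \eqref{family}, and let $h_i,q_i$ be given by Lemma \ref{factor} with $\phi=0$. Put $x_i=X_{k_i}h_i$ and $y_i=Y_{k_i}q_i$, so that $\|x_i\|\le3R^{2n}t_i$ and $\|y_i\|\le t_i$. By \eqref{model} and \eqref{vanish}, a successive choice of the $k_i$ makes the sequences
\[
[f_i+s_ix_i,\,g_i-s_iy_i]\quad\text{and}\quad\Big[\sum_is_ix_i,\sum_is_iy_i\Big]
\]
arbitrarily small in $\ell^1$ for all signs $s_i=\pm1$. Applying \eqref{approx} and averaging over the signs, with the Cauchy--Schwarz inequality in the second case, we get
\[
|\is{Af_i}{g_i}-\is{Ax_i}{y_i}|\le8R^{2n}t_i^2\alpha+o(1),\qquad
\Big|\sum_i\is{Ax_i}{y_i}\Big|\le3R^{2n}\alpha+o(1).
\]
Adding these inequalities proves the claim.
\end{proof}

In the other case \eqref{vanish} is not available. Instead, the vectors $\eta_j$ intertwine $T$ with multiplication by $z$, and we obtain pairs with $[f,g]=0$ by division on the circle.

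\begin{lem}\label{casetwo}
Assume that \eqref{star} holds and $\eta_j\ne0$ for some $j$. Then $d_{T,J}(A)\le500R^{14n}\alpha$.
\end{lem}
\begin{proof}
Rescale the vectors $\eta_j$ so that $\sup_j\|\eta_j\|=1$, and choose $m\ge n$ with $\|\eta_{m-n}\|>1/2$. Let $\xi=\|\eta_{m-n}\|^{-2}T^n\eta_{m-n}\in\hh_m$. For $f\in\hh$ and $h\in\C[z]$ put
\[
\Theta f=\sum_{j\ge0}\is{f}{\eta_j}z^{j-m},\qquad Xh=h(T)\xi.
\]
Then $\Theta\colon\hh\to L^2$ is a contraction, $\Theta Tf=z\Theta f$ and $\Theta\xi=1$. Consequently,
\begin{align}\label{theta}
\Theta Xh=h,\qquad\|Xh\|\le2R^{n+\deg h}\|h\|,\qquad[f,\Theta^*q]=[\Theta f,q]\quad(q\in L^2).
\end{align}
Define $B(h,q)=\is{AXh}{\Theta^*q}$.

\emph{Step 1.} Suppose that $f,g\in\hh$, $0\ne h\in\C[z]$ and $q\in L^2$ satisfy $[f,g]=[h,q]$, $[Xh,g]=0$, and $|h|\ge2|\Theta f|$ a.e. We show that
\begin{align}\label{transfer}
|\is{Af}{g}-B(h,q)|\le\alpha\big(\|f\|+\|Xh\|\big)\big(\|g\|+2\|q\|\big).
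\end{align}
The function $\psi=\Theta f/h$ satisfies $|\psi|\le1/2$. For $w\in\T$ let
\[
f_w=f+wXh,\qquad q_w=q\big/\,\overline{(\psi+w)},\qquad g_w=g-\Theta^*q_w.
\]
Then $\|q_w\|\le2\|q\|$ and $(\Theta f_w)\bar q_w=h\bar q$, so $[f_w,g_w]=[f,g]-[h,q]=0$. Hence the right-hand side of \eqref{transfer} bounds the modulus of
\[
\is{Af_w}{g_w}=\is{Af}{g}+w\is{AXh}{g}-\int_\T\frac{\Theta Af+w\,\Theta AXh}{\psi+w}\,\bar q.
\]
The means over $w\in\T$ of $1/(\psi+w)$ and $w/(\psi+w)$ are $0$ and $1$, respectively. Averaging gives \eqref{transfer}.

\emph{Step 2.} Let $d=4n$. For a finitely supported matrix $Z=(Z_{ab})_{a,b\ge0}$ put $B(Z)=\sum_{a,b}Z_{ab}B(z^a,z^b)$. If $h\otimes q$ is the matrix with entries $\hat h(a)\overline{\hat q(b)}$, then $B(h\otimes q)=B(h,q)$, and the sum of its entries on the diagonal $a-b=l$ is the $l$th Fourier coefficient of $h\bar q$. Let $\tau$ be the translation along diagonals, so that $\tau(h\otimes q)=zh\otimes zq$. We show that if $Z$ is supported in $[0,d)^2$ and has sum zero on every diagonal, then
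\begin{align}\label{zerosum}
|B(Z)|\le36R^{13n}\alpha\|Z\|_\tr,
\end{align}
where $\|\cdot\|_\tr$ is the trace norm.

Let $h\ne0$ and $q$ be polynomials of degree less than $d$, and let $d\le j\le2d$. Since $[z^jh,q]=0$, Step 1 applies to $f=Xh$, $g=\Theta^*q$ and the pair $(2z^jh,z^jq/2)$. With \eqref{theta} it gives
\[
|B(h,q)-B(z^jh,z^jq)|\le12R^{13n}\alpha\|h\|\|q\|.
\]
By the Schmidt decomposition, every matrix $Z'$ supported in $[0,d)^2$ therefore satisfies
\begin{align}\label{translate}
|B(Z'-\tau^jZ')|\le12R^{13n}\alpha\|Z'\|_\tr,\quad d\le j\le2d.
\end{align}
Define $U=\sum_{j\ge0}\tau^jZ$ entrywise. Outside $[0,d)^2$ its entries are complete diagonal sums of $Z$, so they vanish. Thus $U$ is a compression of $\sum_{j<d}\tau^jZ$, and $\|U\|_\tr\le d\|Z\|_\tr$. Since $\sum_{j=d}^{2d-1}\tau^jZ=\tau^dU-\tau^{2d}U$, we have
\[
dZ=\sum_{j=d}^{2d-1}(Z-\tau^jZ)-(U-\tau^dU)+(U-\tau^{2d}U).
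\]
Now \eqref{zerosum} follows from \eqref{translate}.

\emph{Step 3.} Take a family as in \eqref{family}, and let $h_i,q_i$ be given by Lemma \ref{factor} with $\phi=z^m\Theta f_i$. Put $Z_0=\sum_ih_i\otimes q_i$, so that $\|Z_0\|_\tr\le3R^n$. As $m\ge n$, we have $[Xh_i,g_i]=0$. Step 1 and the bound $\|Xh_i\|\le6R^{3n}t_i$ yield
\begin{align}\label{first}
\Big|\sum_i\is{Af_i}{g_i}-B(Z_0)\Big|\le21R^{3n}\alpha.
\end{align}

It remains to remove the diagonal sums of $Z_0$. They are the Fourier coefficients of $\sigma=\sum_ih_i\bar q_i$. Since $\sum_i[h_i,q_i]=0$, the function $\sigma$ is an analytic polynomial of degree less than $n$ which vanishes at $0$. By the Riesz factorization, $\sigma=z\varphi_1\varphi_2$ with $\varphi_1,\varphi_2\in H^2$ and $\|\varphi_1\|\|\varphi_2\|=\|\sigma\|_{L^1}\le3R^n$. Let $p_1,p_2$ be the Taylor polynomials of $\varphi_1,\varphi_2$ of order $2n-1$, and put
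\[
h=z^{2n}p_1,\qquad q=z^{2n-1}\bar p_2.
\]
These are polynomials of degree less than $d$, and $h\bar q=zp_1p_2$ has the same coefficients as $\sigma$ up to degree $2n$. The rotated polynomials $h_w(z)=h(wz)$ and $q_w(z)=q(wz)$ satisfy $[h_w,q_w]=0$, because $\deg q<2n$. By \eqref{theta}, $|B(h_w,q_w)|\le6R^{6n}\alpha$.

Let $F$ be the de la Vall\'ee Poussin kernel with $\hat F(l)=1$ for $|l|\le n$ and $\hat F(l)=0$ for $|l|\ge2n$. It is even and $\|F\|_{L^1}\le3$. The matrix $Z_1=\int_\T F(w)\,h_w\otimes q_w\,dw$ satisfies
\[
\|Z_1\|_\tr\le9R^n,\qquad|B(Z_1)|\le18R^{6n}\alpha,
\]
and its $l$th diagonal sum is $\hat F(l)\,\widehat{h\bar q}(l)=\hat\sigma(l)$. So \eqref{zerosum} applies to $Z_0-Z_1$ and gives $|B(Z_0-Z_1)|\le432R^{14n}\alpha$. Combining this with \eqref{first} we get $|\sum_i\is{Af_i}{g_i}|\le471R^{14n}\alpha$.
\end{proof}

\begin{prop}\label{graded}
Let $T\in\bsb(\hh)$ be graded with $r(T)>0$, and let $J$ consist of $n$ consecutive integers. Then
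\[
d_{T,J}(A)\le500\Big(\frac{\|T\|}{r(T)}\Big)^{14n}\alpha_T(A),\quad A\in\bsb(\hh).
\]
\end{prop}
\begin{proof}
If $T$ is positively graded and $\min J=0$, apply Lemmas \ref{caseone} and \ref{casetwo} to $T/s$ with $0<s<r(T)$, and let $s\to r(T)$.

In general, let $T_+$ be the restriction of $T$ to $\bigoplus_{j\ge\min J}\hh_j$, and let $T_-$ be the restriction of $T^*$ to $\bigoplus_{j\le\max J}\hh_j$. After renumbering, both are positively graded, with $J$ corresponding to $\{0,\ldots,n-1\}$. The operator $T$ is block triangular, its diagonal blocks being $T_+$ and the adjoint of a restriction of $T_-$. Hence $r(T)=\max\{r(T_+),r(T_-)\}$. Let $A_+$ and $A_-$ be the compressions of $A$ and $A^*$ to the spaces of $T_+$ and $T_-$, respectively. Then $d_{T_\pm,J}(A_\pm)=d_{T,J}(A)$, $\alpha_{T_\pm}(A_\pm)\le\alpha_T(A)$ and $\|T_\pm\|\le\|T\|$. Apply the first case to whichever of $T_\pm$ has spectral radius $r(T)$.
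\end{proof}

The constant in Proposition \ref{graded} is in general exponential in $n$. For shifts on trees, Theorem \ref{similar} replaces it by a power of $\omega_n$. This is our main result.

\begin{thm}\label{main}
Suppose $\slam$ is a bounded weighted shift with positive weights on a countable directed tree $\tcal=(V,E)$, and $r(\slam)>0$. If $J$ consists of $n$ consecutive integers, then
\[
d_{\slam,J}(A)\le2\cdot10^7\,\omega_n(\slam)^{28}\,\alpha_{\slam}(A),\quad A\in\bsb(\ell^2(V)).
\]
\end{thm}
\begin{proof}
We may assume that $r(\slam)=1$. Let $\omega=\omega_n(\slam)$ and $R=\omega^{1/n}$. Then $\|\slam^k\|\le\omega^{\lfloor k/n\rfloor+1}\le\omega R^k$ for all $k$. Theorem \ref{similar}, applied to $\slam/R$, gives an operator $G$ which commutes with $P_J$, satisfies $\kappa:=\|G\|\|G^{-1}\|\le200\omega^7$, and makes $T=G\slam G^{-1}$ graded with $\|T\|\le R$. Since $\is{T^jf}{g}=\is{\slam^jG^{-1}f}{G^*g}$, we have $\alpha_T(GAG^{-1})\le\kappa\,\alpha_{\slam}(A)$. By Proposition \ref{graded},
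\[
d_{\slam,J}(A)\le\kappa\,d_{T,J}(GAG^{-1})\le500\,\kappa^2R^{14n}\alpha_{\slam}(A)\le2\cdot10^7\,\omega^{28}\alpha_{\slam}(A).\qedhere
\]
\end{proof}

\section{Hyperreflexivity and reflexivity}
Theorem \ref{main} and Lemma \ref{global} immediately give the following.

\begin{thm}\label{hyper}
Suppose $\slam$ is a bounded weighted shift with positive weights on a countable directed tree $\tcal=(V,E)$, and $r(\slam)>0$. If $M=\sup_{k\ge0}\|\slam^k\|/r(\slam)^k$ is finite, then $\slam$ is hyperreflexive, with
\[
\dist(A,\ww(\slam))\le2\cdot10^7M^{28}\alpha_{\slam}(A),\quad A\in\bsb(\ell^2(V)).
\]
If $M=\infty$, then $\slam$ is still reflexive.
\end{thm}

For a rooted leafless tree, the multiplier algebra $\mathcal M(\lambdab)$ of \cite{bdp} consists of the sequences $\hat\varphi\colon\N_0\to\C$ for which the entrywise sum $\sum_k\hat\varphi(k)\slam^k$ is the matrix of a bounded operator $M_{\hat\varphi}$. These multiplication operators are exactly the members of $\ww(\slam)$ (see \cite{bdpp}).

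\begin{cor}\label{mult}
Assume that \eqref{stand} holds, $\tcal$ is rooted and leafless, and $r=r(\slam)>0$. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\slam/r$ is power bounded,
\item[(ii)] $\slam/r$ is similar to a contraction,
\item[(iii)] $\mathcal M(\lambdab)$ is the set of Taylor coefficient sequences of the bounded analytic functions on $\{z\colon|z|<r\}$.
\end{enumerate}
If they hold, then $M_{\hat\varphi}$ is hyperreflexive for every $\hat\varphi\in\mathcal M(\lambdab)$.
\end{cor}
\begin{proof}
Let $r=1$. The spectrum of $\slam$ is rotation invariant, so it contains $\T$, and $\|p\|_\infty\le\|p(\slam)\|$ for $p\in\C[z]$. Applied to Fej\'er means, this shows that every multiplier comes from $H^\infty$. Theorem \ref{similar} gives (i)$\Rightarrow$(ii). Von Neumann's inequality for the Fej\'er means of $\varphi\in H^\infty$ gives (ii)$\Rightarrow$(iii). The closed graph theorem for $\varphi\mapsto M_{\hat\varphi}$ gives (iii)$\Rightarrow$(i).

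Assume (i), and let $T=G\slam G^{-1}$ be the contraction from Theorem \ref{similar}. It is positively graded, so $T^{*k}\to0$ strongly and $T$ is completely non-unitary. Fej\'er means show, as above, that its $H^\infty$ functional calculus is isometric and that $\ww(T)$ is the weak$^*$ closure of the polynomials in $T$. By the theorem of Bercovici \cite{ber88} and Chevreau \cite{che}, every weak$^*$ continuous functional $\Lambda$ on this algebra has the form $\Lambda(B)=\is{Bf}{g}$ with $\|f\|\|g\|\le c\|\Lambda\|$. The same holds for $\ww(\slam)$ with another constant $c$.

We finish as in \cite{kl}. Let $B=M_{\hat\varphi}$, so that $\alpha_{\slam}\le\alpha_B$. Given $A$, Theorem \ref{hyper} provides $A'\in\ww(\slam)$ with $\|A-A'\|\le C\alpha_B(A)$, where $C$ does not depend on $A$. By the Hahn--Banach theorem and the factorization of functionals,
\[
\dist(A',\ww(B))\le c\,\alpha_B(A')\le c(1+C)\alpha_B(A).\qedhere
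\]
\end{proof}

The results above say nothing about quasinilpotent shifts. For these, reflexivity follows from branching alone. The argument is an elementary one in the spirit of \cite{df,hn}.

\begin{thm}\label{branch}
Suppose $\tcal=(V,E)$ is a countable directed tree such that for every $k\in\N_0$ the set $V_k=\{u\colon\Chi^{\langle k\rangle}(u)\ne\varnothing\}$ contains two incomparable vertices. Then every bounded weighted shift on $\tcal$ with positive weights is reflexive. This applies to every leafless tree in which some vertex has at least two children.
\end{thm}
\begin{proof}
The algebra $\Alg\Lat\slam$ is WOT-closed and invariant under conjugation by $U_w$, hence under $\Phi_k$. By Fej\'er's theorem it suffices to consider its members with $A=\Phi_k(A)$. The vector $Ae_u$ lies in the closed span of $\{\slam^je_u\}_{j\ge0}$. So $A=0$ if $k<0$, and otherwise $Ae_u=a_u\slam^ke_u$ with scalars $a_u$. We have to show that $a_u$ is constant on $V_k$.

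If $u,v\in V_k$ and some vector $g$ satisfies
\begin{align}\label{test}
[e_u,g]=-[e_v,g]=\chi_{\{k\}},
\end{align}
then $[e_u+e_v,g]=0$, and so $a_u-a_v=\is{A(e_u+e_v)}{g}=0$. For incomparable $u,v$, condition \eqref{test} holds with $g=e_x/\lambda_{u|x}-e_y/\lambda_{v|y}$, where $x\in\Chi^{\langle k\rangle}(u)$ and $y\in\Chi^{\langle k\rangle}(v)$.

The nearest common ancestor $b$ of two incomparable members of $V_k$ has distinct children $v,v'\in V_k$, and $a_v=a_{v'}$. Any $u\in V_k$ which is not an ancestor of $b$ is incomparable with $v$ or with $v'$, so $a_u=a_v$. Finally, let $u$ be an ancestor of $b$. Choose $y\in\Chi^{\langle k\rangle}(v)$ and $y'\in\Chi^{\langle k\rangle}(v')$, and let $x$ be the ancestor of $y'$ in $\Chi^{\langle k\rangle}(u)$. Then $x,y'\notin\Des(v)$, and \eqref{test} holds with
\[
g=\frac{e_x}{\lambda_{u|x}}-\lambda_v\Big(\frac{e_y}{\lambda_{b|y}}-\frac{e_{y'}}{\lambda_{b|y'}}\Big).\qedhere
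\]
\end{proof}

Thus a non-reflexive shift with positive weights on a leafless tree must be a quasinilpotent unilateral or bilateral weighted shift. Such exceptions exist. The only non-trivial invariant subspaces of Donoghue's shift \cite{don} are the spaces $\ell^2(\{j,j+1,\ldots\})$, so it is not reflexive.

\section{A counterexample}
In this section we show that power boundedness in Theorem \ref{hyper} cannot be replaced by any weaker growth condition, and that the exponent in Theorem \ref{main} cannot be less than $1$. Both statements remain true under the hypothesis of \cite{bdpp}.

\begin{prop}\label{sharp}
Let $\tcal$ be a countable rooted leafless directed tree, and let $\{\gamma_n\}_{n=1}^\infty\subseteq[3,\infty)$ be non-decreasing and unbounded. Then there are weights satisfying \eqref{stand} such that
\begin{enumerate}
\item[(i)] $r(\slam)=1$ and $\omega_n(\slam)\le\gamma_n$ for every $n\in\N$,
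\item[(ii)] there are $n_i\in\N$ and rank one operators $A_i$ such that $\omega_{n_i}(\slam)\to\infty$ and
\[
d_{\slam,\{0,\ldots,n_i-1\}}(A_i)\ge\frac12,\qquad\alpha_{\slam}(A_i)\le\frac8{\omega_{n_i}(\slam)}.
\]
\end{enumerate}
In particular, $\slam$ is not hyperreflexive. If the number of children of a vertex is bounded, then we may also have $r_2^{\mathscr P}(\slam)>0$ for every path $\mathscr P$.
\end{prop}
\begin{proof}
We may assume that $\gamma_n\le n+2$. Put $K_i=2^i$ and $L_0=0$. Choose inductively integers $\ell_i>5L_{i-1}+1$, and set $L_i=2\ell_i$ and $\theta_i=K_i^{1/\ell_i}$. We take $\ell_i$ so large that
\begin{align}\label{slow}
\theta_i^k\le2\quad\text{whenever }k\le5L_{i-1}+1\text{ or }\gamma_k<K_i+1.
\end{align}
Define $\{\beta_j\}_{j\ge0}\subseteq[1,\infty)$ by
\[
\beta_{p-t}=\theta_i^{\ell_i-t},\quad0\le t<\ell_i,\ \ p\in\{L_i-1,\,2L_i,\,4L_i,\,5L_i\},\ \ i\in\N,
\]
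and $\beta_j=1$ elsewhere. We call the disjoint intervals $(p-\ell_i,p]$ the {\em teeth of stage $i$}. The ratio $\beta_{j+k}/\beta_j$ is at most $\min\{K_i,\theta_i^k\}$ if $j+k$ lies in a tooth of stage $i$, and at most $1$ if it lies in no tooth.

Fix a path $v_0=\koo,v_1,v_2,\ldots$ and put $\lambda_{v_j}=\beta_j/\beta_{j-1}$. Let $\varepsilon_u=1/(2\beta_j)$ if $u=v_j$, and let $\varepsilon_u=1/2$ off the path. Give the children of $u$ lying off the path positive weights whose squares sum to at most $\varepsilon_u^2$. If every vertex has at most $c$ children, take these weights equal to $\varepsilon_u/\sqrt c$. Then all the radii $r_2^{\mathscr P}(\slam)$ are positive.

Write $\slam=S_0+S_1$, where $S_0$ carries the weights on the path and $S_1$ the others. Then $S_0S_1=0$ and $\|S_1S_0^l\|\le1/2$ for all $l\in\N_0$. Hence
\begin{align}\label{perturb}
\|\slam^k-S_0^k\|\le\sum_{l=1}^k\|S_1^lS_0^{k-l}\|\le1,\quad k\in\N.
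\end{align}
By \eqref{slow}, $\|S_0^k\|=\sup_j\beta_{j+k}/\beta_j\le\gamma_k-1$. So $1\le\beta_k\le\|\slam^k\|\le\gamma_k$, which proves (i).

Fix $i$, and write $K=K_i$, $L=L_i$ and $n_i=5L+1$. By \eqref{slow} and \eqref{perturb}, $K\le\omega_{n_i}(\slam)\le K+1$. Define $A_if=f(v_0)e_{v_{4L}}$. For every polynomial $p$, the entries of $p(\slam)$ at the positions $(v_{4L},v_0)$ and $(v_{5L},v_L)$ are equal, whereas those of $A_i$ are $1$ and $0$. This gives the first inequality in (ii).

Let $k\in\{3L,4L,5L\}$. By \eqref{slow}, the ratio $\beta_{j+k}/\beta_j$ can exceed $2$ only if $j+k$ equals $4L-t$ or $5L-t$ with $0\le t<\ell_i$. Then $j\in\{-t,L-t,2L-t\}$. The ratio is at most $1$ if $j=2L-t$, or if $j=L-t$ with $t\ge1$. This leaves the four pairs with $j\in\{0,L\}$ and $j+k\in\{4L,5L\}$, for which the ratio equals $K$.

Now let $f,g$ be unit vectors with $[f,g]=0$, and write $f_j=f(v_j)$ and $g_j=g(v_j)$. By the previous paragraph and \eqref{perturb}, the equalities $\is{\slam^kf}{g}=0$ for these three values of $k$ give
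\[
|f_L\bar g_{4L}|\le\frac3K,\qquad|f_0\bar g_{4L}+f_L\bar g_{5L}|\le\frac3K,\qquad|f_0\bar g_{5L}|\le\frac3K.
\]
Put $a=f_0\bar g_{4L}=\is{A_if}{g}$ and $b=f_L\bar g_{5L}$. Then $|ab|\le9/K^2$, and so
\[
|a|^2\le|a||a+b|+|ab|\le\frac{3|a|}K+\frac9{K^2}.
\]
Thus $|a|\le5/K$, and $\alpha_{\slam}(A_i)\le5/K\le8/(K+1)$. This proves (ii). By Lemma \ref{global}, $\slam$ is not hyperreflexive.
\end{proof}

\begin{rem}
The best exponent in Theorem \ref{main} therefore lies between $1$ and $28$, and we have not determined it. Nor do our results decide which quasinilpotent classical weighted shifts are reflexive.
\end{rem}

\begin{thebibliography}{99}

\bibitem{arv} W. Arveson, Interpolation problems in nest algebras, J. Funct. Anal. {\bf 20} (1975), 208--233.

\bibitem{ber88} H. Bercovici, Factorization theorems and the structure of operators on Hilbert space, Ann. of Math. {\bf 128} (1988), 399--413.

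\bibitem{ber98} H. Bercovici, Hyper-reflexivity and the factorization of linear functionals, J. Funct. Anal. {\bf 158} (1998), 242--252.

\bibitem{bro} S. W. Brown, Some invariant subspaces for subnormal operators, Integr. Equ. Oper. Theory {\bf 1} (1978), 310--333.

\bibitem{bdpp} P. Budzy\'nski, P. Dymek, A. P{\l}aneta, M. Ptak, Weighted shifts on directed trees. Their multiplier algebras, reflexivity and decompositions, arXiv:1702.00765.

\bibitem{bdp} P. Budzy\'nski, P. Dymek, M. Ptak, Analytic structure of weighted shifts on directed trees, Math. Nachr. {\bf 290} (2017); arXiv:1510.03828.

\bibitem{bg} D. L. Burkholder, R. F. Gundy, Extrapolation and interpolation of quasi-linear operators on martingales, Acta Math. {\bf 124} (1970), 249--304.

\bibitem{che} B. Chevreau, Sur les contractions \`a calcul fonctionnel isom\'etrique. II, J. Operator Theory {\bf 20} (1988), 269--293.

\bibitem{dav} K. R. Davidson, The distance to the analytic Toeplitz operators, Illinois J. Math. {\bf 31} (1987), 265--273.

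\bibitem{df} J. A. Deddens, P. A. Fillmore, Reflexive linear transformations, Linear Algebra Appl. {\bf 10} (1975), 89--93.

\bibitem{don} W. F. Donoghue, The lattice of invariant subspaces of a completely continuous quasi-nilpotent transformation, Pacific J. Math. {\bf 7} (1957), 1031--1035.

\bibitem{dpp} P. Dymek, A. P{\l}aneta, M. Ptak, Generalized multipliers for left-invertible analytic operators and its applications to commutant and reflexivity, arXiv:1712.03794.

\bibitem{fog} S. R. Foguel, A counterexample to a problem of Sz.-Nagy, Proc. Amer. Math. Soc. {\bf 15} (1964), 788--790.

\bibitem{hn} D. Hadwin, E. A. Nordgren, Reflexivity and direct sums, Acta Sci. Math. (Szeged) {\bf 55} (1991), 181--197.

\bibitem{jjs} Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, Weighted shifts on directed trees, Mem. Amer. Math. Soc. {\bf 216} (2012), no.~1017.

\bibitem{kp} K. Kli\'s, M. Ptak, Quasinormal operators are hyperreflexive, Banach Center Publ. {\bf 67} (2005), 241--244.

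\bibitem{kl} J. Kraus, D. R. Larson, Reflexivity and distance formulae, Proc. London Math. Soc. {\bf 53} (1986), 340--356.

\bibitem{sa} D. Sarason, Invariant subspaces and unstarred operator algebras, Pacific J. Math. {\bf 17} (1966), 511--517.

\bibitem{shi} A. L. Shields, Weighted shift operators and analytic function theory, in: Topics in operator theory, Math. Surveys 13, Amer. Math. Soc., Providence, 1974, 49--128.

\end{thebibliography}
\end{document}
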